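\documentclass[12pt]{article}
\usepackage{amsmath}
\title{\bf Two-Sided Bounds on the Thermal Mass and Leptonic Decay Constant of the $D_{s0}(2317)$ Meson from QCD Sum Rules at Order $\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bound the mass and leptonic decay constant of the $D_{s0}(2317)$ meson at finite temperature without choosing a line shape or a temperature dependent continuum threshold. Three moments of the thermal change of the spectral density are obtained from a Ward identity and the operator product expansion. All operators up to dimension four are included at order $\alpha_s$, for which we calculate the one-loop coefficient of the quark energy-momentum tensor. Under duality assumptions weaker than the pole plus continuum model, positivity turns the moments into optimal bounds on the position and strength of the peak. With lattice thermodynamics as input and a vacuum decay constant of $201$ MeV, the mass shift at $T=150$ MeV lies between about $-37$ and $+13$ MeV, and the decay constant changes by at most about $3\%$. For a vacuum value of $114$ MeV the intervals are three times wider. In both cases a $10$--$15\%$ mass drop and a decay constant vanishing at the crossover are excluded.
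\end{abstract}

\section{Introduction}

The narrow scalar meson $D_{s0}(2317)$, first seen by BaBar \cite{babar}, lies about $45$ MeV below the $DK$ threshold. It has been described both as a $c\bar s$ state \cite{narison} and as a $DK$ molecule \cite{bcl}. In either picture it couples to the current $\bar sc$, and this is all that we use about its structure.

QCD sum rules \cite{svz} in their thermal form \cite{bs,hkl} were applied to this meson by Veliev and Kaya \cite{vk}. They found a mass drop of $10$--$15\%$ at $T=150$ MeV and a decay constant that vanishes near the critical temperature. Their analysis uses a pole of zero width and scalar condensates only. Both the strange condensate and, following \cite{dlr}, the continuum threshold are made to scale with the light quark condensate.

The theory has advanced since then. The non-scalar operators in heavy-light correlators are known with leading order coefficients \cite{htk,zhk}. They were used for non-strange mesons at finite temperature in \cite{bhkl,gsl}, where the threshold is fixed by Borel stability, and \cite{bhkl} finds a scalar mass drop of about $150$ MeV at $T=150$ MeV. These works keep the narrow pole. This matters because a sum rule can trade a mass shift for a width \cite{lpm,gsl}. For the $D_{s0}(2317)$ itself, a unitarized hadronic model gives a shift of about $-19$ MeV in a pion gas at the same temperature \cite{mrtt}. The lattice study \cite{fastsum} obtains thermal pseudoscalar and vector masses, but finds that a single-peak fit is not justified in the scalar channel. A recent review is \cite{review}.

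Here we replace the fit of a model spectrum by inequalities. The main observation is that the thermal condensates fix the second moment of the spectral density about the vacuum mass, and that this moment is small. A positive density must then stay concentrated near the vacuum mass, whatever its shape. The moment involves cancellations, so we calculate it at order $\alpha_s$.

Spectral moments were used earlier to define an in-medium $\rho$ mass \cite{weise}, and positivity inequalities have been applied to vacuum sum rules \cite{bos}. The moment inequalities we need are of the classical Chebyshev type \cite{ks}. One-loop amplitudes related to ours occur in charm production by neutrinos \cite{dis}. To our knowledge, the explicit one-loop spin-two coefficient, the thermal moments at this order, and the resulting bounds on the mass and decay constant are new.

Section 2 derives the Wilson coefficients and the moments, and then discusses the hadronic side. In section 3 the bounds are proved and evaluated.

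\section{Thermal sum rules for the scalar $c\bar s$ current at order $\alpha_s$}

We consider the retarded correlator at zero spatial momentum and zero chemical potentials,
\begin{equation}
\Pi(s,T)=i\int d^4x\,e^{i\omega x_0}\theta(x_0)\langle[J(x),J^\dagger(0)]\rangle,
\qquad J=\Delta\,\bar sc,\qquad s=\omega^2 .
\end{equation}
Here $\Delta=m_c-m_s$. We also write $\Sigma=m_c+m_s$ and $\varepsilon=m_s/m_c$. Isospin breaking is neglected, and $\delta$ in front of a quantity denotes its thermal value minus its vacuum value.

Let $\mathcal J=\int d^3x\,J$, and let $w_i$ be the normalized Boltzmann weights in a volume $V$. The spectral density $\rho={\rm Im}\,\Pi/\pi$ is
\begin{equation}\label{lehmann}
\rho=\frac1V\sum_{i,j}(w_i-w_j)\,|\mathcal J_{ij}|^2\,\delta(\omega-E_j+E_i).
\end{equation}
It is non-negative for $\omega>0$, and odd in $\omega$ by charge conjugation. The charge $Q=\int d^3x\,s^\dagger c$ satisfies $[Q,H]=\mathcal J$, so $\mathcal J_{ij}=(E_j-E_i)Q_{ij}$. Hence $\int_{-\infty}^{\infty}d\omega\,\rho/\omega=\langle[Q,\mathcal J^\dagger]\rangle/V$. The ultraviolet divergence of this relation does not depend on $T$. Subtracting the vacuum gives
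\begin{equation}\label{ward}
\int_0^\infty\frac{ds}{s}\,\delta\rho(s,T)=\Delta\,\delta\langle\bar ss-\bar cc\rangle ,
\end{equation}
which is the thermal form of a known vacuum identity \cite{broadhurst}.

We need the moments $M_n=\int_0^{s_0}ds\,s^n\delta\rho$ for $n=-1,0,1$, with $s_0$ independent of $T$. Cauchy's theorem and Eq.~(\ref{ward}) give
\begin{equation}\label{cauchy}
M_n=\delta_{n,-1}\,\Delta\,\delta\langle\bar ss-\bar cc\rangle
-\frac1{2\pi i}\oint_{|s|=s_0}ds\,s^n\,\delta\Pi(s,T).
\end{equation}
Our first assumption is quark-hadron duality in the following form.

\medskip
\noindent(i) \emph{In the contour integral (\ref{cauchy}), $\delta\Pi$ may be replaced by its operator product expansion (OPE).}
\medskip

Up to dimension four the OPE contains
\begin{equation}
X=m_c\,\delta\langle\bar ss\rangle,\qquad
G=\delta\Big\langle\frac{\alpha_s}{\pi}G^a_{\mu\nu}G^{a\mu\nu}\Big\rangle,\qquad
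\Theta_s,\qquad\Theta_g .
\end{equation}
The last two are the thermal averages of the $00$ components of the traceless strange quark and gluon energy-momentum tensors. Masses and operators are defined in the $\overline{\rm MS}$ scheme at a scale $\mu$. We use the notation
\begin{equation}
D=m_c^2-s,\quad z=\frac{m_c^2}{s},\quad L=\ln\frac{D}{m_c^2},\quad
\ell=\ln\frac{\mu^2}{m_c^2},\quad\kappa=6\ell+8,\quad a=\frac{\alpha_s}{3\pi},
\end{equation}
and write
\begin{equation}\label{ope}
\delta\Pi=\Delta^2\Big[C_X X+sC_q\Theta_s+sC_g\Theta_g+\frac{G}{12D}+\dots\Big].
\end{equation}
The coefficient of $G$ is known \cite{zhk}, as is the relation $m_c\,\delta\langle\bar cc\rangle=-G/12$ \cite{svz}. We keep $m_s$ exactly at tree level and neglect it in the $O(\alpha_s)$ coefficients.

At tree level the three moments receive contributions from finitely many operators. Denote the strange quark field by $\psi$, and put $P_\mu=iD_\mu$ and $K=\gamma_0(m_c-\gamma^\mu P_\mu)$. The operator $K$ is Hermitian. The equation of motion and the identity $\{K,\gamma_0\}=2m_c-2\gamma_0P_0$ give
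\begin{equation}\label{eom}
K\psi=\Delta\gamma_0\psi,\qquad K^2\psi=\Delta(\Sigma-2\gamma_0P_0)\psi .
\end{equation}
The charm propagator in a background gluon field is $(K-\omega)^{-1}\gamma_0$. The tree term of $\Pi$ is therefore $\langle\psi^\dagger K^2(K-\omega)^{-1}\psi\rangle$, and its even part yields $M_n=\delta\langle\psi^\dagger K^{2n+3}\psi\rangle$. Using Eq.~(\ref{eom}) and $\delta\langle\psi^\dagger P_0\psi\rangle=\Theta_s+\varepsilon X/4$, we find
\begin{equation}\label{tree}
\begin{gathered}
M_{-1}=(1-\varepsilon)X,\qquad
M_0=\Delta^2\big[(1+\varepsilon/2)X-2\Theta_s\big],\\
M_1=\Delta^3\Sigma\,(X-4\Theta_s)+\mathcal R,\qquad
\mathcal R=4\Delta^2\,\delta\langle\psi^\dagger P_0\gamma_0K\gamma_0P_0\psi\rangle .
\end{gathered}
\end{equation}
Operators of dimension five and six enter only through $\mathcal R$, and higher ones do not enter.

For the one-loop quark coefficients we scatter the current forward on a massless quark of momentum $p$, with $p^2=0$. We work in Feynman gauge in $4-2\epsilon$ dimensions. Write $\hat l=\gamma^\mu l_\mu$, $S(l)=(m_c-\hat l)^{-1}$ and $S_0(l)=(-\hat l)^{-1}$. Apart from the factor $\Delta^2$, the tree amplitude is $S(p+q)$, where $q^2=s$. Its correction is
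\begin{equation}\label{loop}
\begin{split}
\mathcal T=-a\int_k\frac1{-k^2}&\big[S(p+q)\gamma^\alpha+\gamma^\alpha S_0(p+k)\big]S(p+q+k)\\
&\times\big[\gamma_\alpha S(p+q)+S_0(p+k)\gamma_\alpha\big],
\end{split}
\end{equation}
where $\int_k$ is $\int d^4k/(i\pi^2)$ continued with the $\overline{\rm MS}$ measure. The four terms are the self-energy, two vertex corrections and the box. Corrections on the external legs are scaleless.

Put $D_1=-k^2$, $D_2=m_c^2-(k+q)^2$ and $\mathcal E=1/\epsilon+\ell$. The required integrals are
\begin{equation}
\begin{gathered}
\int_k\frac1{D_1D_2}=\mathcal E+2+(z-1)L,\qquad
\int_k\frac1{D_1^2D_2}=B=\frac{(1+z)L-\mathcal E}{D},\\
\int_k\frac{(k+q)^\mu}{D_1D_2}=\frac{q^\mu}2\big[\mathcal E+2+z+(z^2-1)L\big],\\
\int_k\frac{k^\mu}{D_1^2D_2}=q^\mu b,\quad b=\frac{1+zL}{s},\qquad
\int_k\frac{k^\mu}{D_1^3D_2}=-\frac{q^\mu}2B',
\end{gathered}
\end{equation}
where the prime means $d/ds$.

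The scalar coefficient follows from $\frac14{\rm Tr}\,\mathcal T$ at $p=0$. In units of $am_c/D$ the contributions are
\begin{equation}
\begin{aligned}
\text{self-energy:}&\quad-4\mathcal E-4-\frac{6\mathcal E+8}{z-1}-2(1+z)L,\\
\text{vertices:}&\quad 8\mathcal E+8+(4z-8)L,\\
\text{box:}&\quad-4\mathcal E+2+4(1+z)L .
\end{aligned}
\end{equation}
The bare masses are $(1-3a/\epsilon)$ times the renormalized ones, and $m_c\bar ss$ is not renormalized. The poles cancel and leave
\begin{equation}\label{cx}
C_X=\frac1D\Big\{1+a\Big[6+6(z-1)L-\frac{\kappa}{z-1}\Big]\Big\},
\end{equation}
which reproduces the correction found by Jamin and Lange \cite{jl}.

For the spin-two coefficient put $\nu=2p\cdot q$ and $t=\frac12{\rm Tr}(\hat p\,\mathcal T)$. The corresponding tree amplitude is $\nu/(D-\nu)$, and the term of order $\nu^2$ is to be matched to $C_q\nu^2/2$. Since $p^2=0$, the massless denominators combine with one Feynman parameter $u$ into a power of $D_1$, with $q$ replaced by $q+up$. In the box we set $l=p+k$ and use
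\[
\tfrac12{\rm Tr}\big[\hat p\,\hat l\,(\hat l+\hat q)\,\hat l\big]
=2p\cdot l\,\big[D-m_c^2+(l+q)^2\big]-l^2\nu .
\]
The part that cancels the charm denominator is scaleless. We obtain
\begin{equation}\label{amps}
\begin{aligned}
t_{\rm se}&=a\nu\,h(s+\nu),\\
t_{\rm v}&=\frac{2a\nu}{D-\nu}\int_0^1du\,\big[v-2u\nu(B+b)\big]_{s\to s+u\nu},\\
t_{\rm box}&=2(1-\epsilon)a\nu\int_0^1du\,\big[B(s+u\nu)-(1-u)D\,B'(s+u\nu)\big],
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{aligned}
h&=\frac1D\Big[-7\mathcal E+z-9-\frac{6\mathcal E+8}{z-1}+(z^2-6z+1)L\Big],\\
v&=4\mathcal E+2+2z+(2z^2-4)L .
\end{aligned}
\end{equation}
We expand with $DL'=-1$ and $Dz'=-z(z-1)$. In units of $a\nu^2/D^2$ the second order terms are
\begin{equation}
\begin{aligned}
t_{\rm se}:&\quad-13\mathcal E-\frac{12\mathcal E+16}{z-1}-2z^2+8z-18-(2z^3-9z^2+12z-1)L,\\
t_{\rm v}:&\quad10\mathcal E-4z^2+4z+10-(4z^3-6z^2+10)L,\\
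t_{\rm box}:&\quad\tfrac13\big[-\mathcal E-2z^2+2z+1-(2z^3-3z^2-1)L\big].
\end{aligned}
\end{equation}
Mass renormalization in $\Delta^2/D^2$ adds $[6+12/(z-1)]/\epsilon$. The remaining pole is $8/(3\epsilon)$. It is exactly the one removed by renormalizing the operator, which obeys the standard evolution equation $d\Theta_s/d\ln\mu^2=-\frac83a\Theta_s+\frac12a\Theta_g$. Thus
\begin{equation}\label{cq}
\begin{split}
C_q=\frac2{D^2}\Big\{1-a\Big[&\frac{10}3\ell+\frac{2\kappa}{z-1}+\frac{20z^2-38z+23}3\\
&+\frac{20z^3-48z^2+36z+26}3\,L\Big]\Big\}.
\end{split}
\end{equation}

There are three further checks. First, the vector Ward identity forbids a correction of order $\nu$ at $s=0$. In units of $a\nu/m_c^2$, the amplitudes (\ref{amps}) give $-7\mathcal E-\frac72$, $8\mathcal E+2$ and $-\mathcal E+\frac32$ there, and these sum to zero. Second, the positive powers of $z$ in Eq.~(\ref{cq}) cancel as $s\to0$. Third, no mass logarithm survives as $m_c\to0$, where the curly bracket becomes $1+a[\frac{25}3+\frac{26}3\ln(-\mu^2/s)]$.

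The gluon coefficient must be taken in the same scheme. We obtain it from the process $J+g(p)\to c\bar s$ at spacelike $q$. Let $\xi=D/\nu$, $\bar\xi=1-\xi$, and $w=p\cdot k_s/p\cdot q$, where $k_s$ is the antiquark momentum. The range of $w$ is $0<w<w_m=1-m_c^2/(s+\nu)$, and the transverse momentum is $k_\perp^2=(s+\nu)w(w_m-w)$. Squaring the two tree diagrams gives the absorptive part of the forward amplitude,
\begin{equation}
c_g=\frac{\alpha_s}{4\pi(1-\epsilon)}\int_0^{w_m}dw\Big(\frac{\mu^2}{k_\perp^2}\Big)^{\epsilon}
\Big[\frac{1-\epsilon-2\xi\bar\xi}{w(1-w)}+\frac{2m_c^2\xi^2}{D(1-w)^2}\Big].
\end{equation}
In this normalization the quark tree term is $\delta(1-\xi)$. Subtraction of the collinear pole leaves
\begin{equation}
c_g=\frac{\alpha_s}{4\pi}\Big[(1-2\xi\bar\xi)\Big(2L-\ell+2\ln\frac{\bar\xi}{\xi}\Big)+4\xi\bar\xi\Big].
\end{equation}
The dispersion relation in $\nu$, with the crossed term included, then gives
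\begin{equation}\label{cg}
C_g=\frac4{D^2}\int_0^1d\xi\,\xi\,c_g=\frac a{D^2}\Big(2L-\ell-\frac32\Big).
\end{equation}
The coefficient used in \cite{zhk,gsl} has this form with $7/6$ in place of $3/2$. Such a difference amounts to a finite redefinition of $\Theta_s$. Our definition is that of the $\overline{\rm MS}$ parton distributions.

We can now perform the contour integrals. Put $y=s/m_c^2$, $y_0=s_0/m_c^2$, $Y=y_0-1$, and $I[F]=-\frac1{2\pi i}\oint_{|y|=y_0}F\,dy$. For the rational terms, $I[F]$ is minus the coefficient of $1/y$ at large $y$. For the logarithmic terms,
\begin{equation}
\begin{gathered}
I[L]=-Y,\qquad I\Big[\frac L{1-y}\Big]=\ln Y,\qquad I\Big[\frac L{(1-y)^2}\Big]=\frac1Y,\\
I\Big[\frac Ly\Big]=-\ln y_0,\qquad I\Big[\frac L{y^k}\Big]=\frac{y_0^{1-k}}{k-1}\quad(k\ge2).
\end{gathered}
\end{equation}
We decompose Eqs.~(\ref{cx}), (\ref{cq}) and (\ref{cg}) into partial fractions and take the tree terms from Eq.~(\ref{tree}). The result is
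\begin{equation}\label{moments}
M_n=\Delta^2m_c^{2n}\Big[\sigma_nX+2\tau_n\Theta_s+2g_n\Theta_g+\frac G{12}\Big]+\delta_{n,1}\mathcal R ,
\end{equation}
where
\begin{equation}\label{coeffs}
\begin{aligned}
\sigma_{-1}&=\frac1{1-\varepsilon}+\frac{6a}{y_0},\qquad
\sigma_0=1+\frac\varepsilon2+a(6+\kappa-6\ln y_0),\\
\sigma_1&=1-\varepsilon^2+a(6+2\kappa-6Y),\\
\tau_{-1}&=-\frac a3\Big(\frac{10}{y_0^2}-\frac8{y_0}+\frac{34}Y\Big),\\
\tau_0&=-1-\frac a3\Big(26\ell+25+\frac{20}{y_0}+\frac{34}Y+8\ln y_0-34\ln Y\Big),\\
\tau_1&=-2(1-\varepsilon^2)-\frac a3\Big(88\ell+136-26Y+\frac{34}Y-20\ln y_0-68\ln Y\Big),\\
g_{-1}&=\frac aY,\qquad g_0=a\Big(\frac1Y-\ln Y+\frac\ell2+\frac34\Big),\\
g_1&=a\Big(\frac1Y-2\ln Y-Y+\ell+\frac32\Big).
\end{aligned}
\end{equation}
The perturbative vacuum correlator and the vacuum condensates have dropped out, together with their uncertainties.

We turn to the hadronic side. In the vacuum,
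\begin{equation}
\rho(s,0)=f^2m^4\delta(s-m^2)+\rho_c(s),
\end{equation}
where $m$ and $f$ are the mass and leptonic decay constant of the meson, and the continuum $\rho_c$ lies above $m^2$. Our second assumption is the following.

\medskip
\noindent(ii) \emph{For $0<s<s_0$ one has $\rho(s,T)\ge\rho_c(s)$.}
\medskip

If the vacuum continuum starts at $s_0$, as in \cite{vk,dlr,bhkl,gsl}, then (ii) follows from Eq.~(\ref{lehmann}) and places no restriction on the thermal spectrum below $s_0$. The peak may have any width or shape, any scattering terms may be present, and the continuum may begin anywhere below $s_0$. We show in section 3 how far (ii) can be relaxed for a general $\rho_c$.

Put $x=s-m^2$ and $d\lambda=[\rho(s,T)-\rho_c(s)]\,ds/s$ on $0<s<s_0$. By (ii) this is a positive measure. The sum rules take the form
\begin{equation}\label{sr}
\begin{aligned}
\int d\lambda&=N=f^2m^2+A_0,\qquad A_0=M_{-1},\\
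\int x\,d\lambda&=A_1=M_0-m^2M_{-1},\\
\int x^2d\lambda&=A_2=M_1-2m^2M_0+m^4M_{-1}.
\end{aligned}
\end{equation}

One part of $d\lambda$ can be calculated directly and will provide a test. The current can turn a thermal kaon into a $D$ meson, with amplitude $(m_D^2-m_K^2)f_0(s)$, where $f_0$ is the semileptonic scalar form factor. For a dilute gas, Eq.~(\ref{lehmann}) gives the scattering term
\begin{equation}\label{kaon}
\rho_K=2(m_D^2-m_K^2)^2f_0^2(s)\int\frac{d^3k}{(2\pi)^32E_K}\frac{\omega_k}{E_D}(n_K-n_D)\,\delta(s-\omega_k^2).
\end{equation}
Here $\omega_k=E_D-E_K$, the $n$ are Bose distributions, and the factor two counts isospin states. This term lies at $s\le(m_D-m_K)^2=1.88$ GeV$^2$.

\section{Bounds on the mass and decay constant and numerical analysis}

A peak of finite width needs a definition of its mass and decay constant. We choose a window $|x|<W$ with $W\le\min(m^2,s_0-m^2)$, and use the strength and centroid of the weight inside it:
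\begin{equation}\label{def}
f^2(T)\,m^2(T)=Z=\int_{|x|<W}d\lambda,\qquad
m^2(T)-m^2=\bar x=\frac1Z\int_{|x|<W}x\,d\lambda .
\end{equation}
If the window contains only a narrow pole, these are the usual pole parameters. We claim that, whenever $A_2<NW^2$,
\begin{equation}\label{mbound}
-\frac{A_2-WA_1}{WN-A_1}\;\le\;m^2(T)-m^2\;\le\;\frac{A_2+WA_1}{WN+A_1},
\end{equation}
\begin{equation}\label{fbound}
N-\frac{A_2}{W^2}\;\le\;f^2(T)\,m^2(T)\;\le\;N .
\end{equation}

To prove this, note first that $x^2\ge W^2$ outside the window. Hence $0\le W^2(N-Z)\le A_2$, which is Eq.~(\ref{fbound}). In particular $Z>0$ and $|\bar x|<W$. Next consider the two polynomials $(x\mp W)(x-\bar x)$. Both are non-negative outside the window. By the definition of $\bar x$, the integral of either over the window equals $\int_{|x|<W}(x-\bar x)^2d\lambda\ge0$. Their full integrals are therefore non-negative:
\begin{equation}
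A_2\mp WA_1\pm\bar x\,(WN\mp A_1)\ge0 .
\end{equation}
The Cauchy--Schwarz inequality gives $|A_1|\le\sqrt{NA_2}<WN$, and Eq.~(\ref{mbound}) follows.

Suppose also that $0<W|A_1|\le A_2$, as is the case below. Then none of the four bounds can be improved using only positivity and the moments (\ref{sr}), because each is attained by a positive measure with those moments. For the lower (upper) mass bound, the measure has one point at $x=W$ ($x=-W$) and one at the bound itself. For the lower bound on $Z$, it has weights $(A_2\pm WA_1)/2W^2$ at $x=\pm W$ and the remainder at $x=0$. For the upper bound on $Z$, it has two points at $x=\pm\sqrt{A_2/N}$.

The two lower bounds are insensitive to assumption (ii). Suppose that the medium removes part of the vacuum continuum inside the window. Then $d\lambda$ has a negative part on $0<x<W$, and the moments $c_k$ of its modulus obey $c_2\le Wc_1\le W^2c_0$. We apply Eq.~(\ref{def}) and the proof to the positive part, whose moments are $N+c_0$, $A_1+c_1$ and $A_2+c_2$. For $A_1<0<A_2$ this can only raise the left-hand sides of Eqs.~(\ref{mbound}) and (\ref{fbound}). With this definition and $W=s_0-m^2$, the lower bounds need assumption (i) alone.

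\begin{table}[ht]
\centering
\caption{Input parameters. Running quantities refer to $\mu=2$ GeV.}
\medskip
\begin{tabular}{ll}
\hline
Parameter & Reference\\
\hline
$m^2=5.372$ GeV$^2$ & \cite{pdg}\\
$m_c=1.10$ GeV, $\varepsilon=0.085$, $\alpha_s=0.30$ & \cite{pdg}\\
$s_0=8$ GeV$^2$ & \cite{vk}\\
$f=201$ MeV (sum rule value) & \cite{vk}\\
$f=114$ MeV (lattice central value) & \cite{bali}\\
$f_0\big((m_D-m_K)^2\big)=1.02$ & \cite{hpqcd}\\
\hline
\end{tabular}
\end{table}

All numbers below follow by substitution in the closed formulas. With the inputs of Table 1, Eq.~(\ref{coeffs}) gives, for $n=-1,0,1$,
\[
\begin{gathered}
\sigma_n=(1.122,\ 1.356,\ 1.078),\qquad\tau_n=(-0.054,\ -1.230,\ -1.416),\\
g_n=(0.0057,\ -0.0063,\ -0.197).
\end{gathered}
\]
In GeV units this leads to
\begin{equation}\label{num}
\begin{aligned}
A_0&=0.94X-0.09\Theta_s+0.01\Theta_g+0.07G,\\
A_1&=-3.67X-2.01\Theta_s-0.06\Theta_g-0.29G,\\
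A_2&=13.7X+20.7\Theta_s-0.07\Theta_g+1.21G+\mathcal R .
\end{aligned}
\end{equation}
At tree level the first two coefficients of $A_2$ would be $16.3$ and $16.9$, so the one-loop corrections are $-16\%$ and $+22\%$. Varying $s_0$ between $7.5$ and $8.5$ GeV$^2$ changes these two coefficients by less than $1\%$.

The kaon term tests the assumptions, since its contribution to the last sum rule in Eq.~(\ref{sr}) must not exceed $A_2$. Consider a dilute gas of slow kaons, and let $I_K=\int d^3k\,n_K/[(2\pi)^32E_K]$. The Feynman--Hellmann theorem and the lowest order chiral mass formula give $X=4I_K(m_K^2-m_\pi^2/2)/\varepsilon$. In GeV units the dominant term of $A_2$ is then about $150\,I_K$, while Eq.~(\ref{kaon}) contributes about $100\,I_K$. The inequality holds, and this one channel accounts for two thirds of the moment. The sign of the condensate term is essential here. It is reversed in the pseudoscalar channel, to which our argument should not be carried over unchanged.

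The intervals widen as $X$ and $\Theta_s$ grow, so upper estimates of these quantities suffice. We take the energy density $e$ and pressure $p$ from the lattice calculation \cite{hotqcd}. There the quark mass part of $e-3p$ reaches about $35\%$ of the gluonic part, or $26\%$ of the total. We assign all of it to the strange quark, which overestimates $X$.

The traceless parts of the quark and gluon energy densities add up to $\frac34(e+p)$. At $\mu=2$ GeV gluons carry about $40\%$ of the momentum of a hadron, and we assume that strange quarks carry at most one third of the rest. We therefore use
\begin{equation}\label{inputs}
X=0.26\,(e-3p)/\varepsilon,\qquad\Theta_s=0.15\,(e+p).
\end{equation}
With $G$ estimated from the trace anomaly, the two gluon terms reduce $|A_1|$ and $A_2$ by $1$--$2\%$, and we omit them. We choose $W=2$ GeV$^2$, so that the window covers energies from $1.84$ to $2.72$ GeV. The results are shown in Table 2. The limits on $f(T)$ combine Eqs.~(\ref{mbound}) and (\ref{fbound}).

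\begin{table}[ht]
\centering
\caption{Rounded thermodynamic input \cite{hotqcd}, moments, and allowed intervals.}
\medskip
\small
\begin{tabular}{lcccc}
\hline
$T$ (MeV) & 130 & 140 & 150 & 155\\
\hline
$(e-3p)/T^4$ & 1.0 & 1.5 & 2.1 & 2.4\\
$(e+p)/T^4$ & 2.8 & 3.6 & 4.7 & 5.3\\
$10^3A_0$ (GeV$^4$) & 0.8 & 1.6 & 3.0 & 3.9\\
$10^3A_1$ (GeV$^6$) & $-3.4$ & $-6.9$ & $-12.7$ & $-16.5$\\
$10^3A_2$ (GeV$^8$) & 14.4 & 28.4 & 51.9 & 67.4\\
\hline
\multicolumn{5}{c}{$f=201$ MeV}\\
$m(T)-m$ (MeV) & $[-11,4]$ & $[-21,7]$ & $[-37,13]$ & $[-48,17]$\\
$f(T)/f$ & $[0.99,1.01]$ & $[0.98,1.01]$ & $[0.97,1.02]$ & $[0.96,1.03]$\\
\hline
\multicolumn{5}{c}{$f=114$ MeV}\\
$m(T)-m$ (MeV) & $[-32,12]$ & $[-62,23]$ & $[-108,43]$ & $[-136,56]$\\
$f(T)/f$ & $[0.97,1.02]$ & $[0.95,1.04]$ & $[0.91,1.07]$ & $[0.88,1.09]$\\
\hline
\end{tabular}
\end{table}

The inequalities are exact consequences of Eq.~(\ref{sr}) and positivity, but the entries of Table 2 carry the usual uncertainties of a truncated OPE. We have set $\mathcal R=0$. Counting $0.5$ GeV for each factor $P_0$ in Eq.~(\ref{tree}) suggests that it is below $10\%$ of $A_2$. Varying $\mu$ from $1.3$ to $3$ GeV moves the coefficient $13.7$ between about $12$ and $15$. The thermodynamic input is uncertain by $15$--$20\%$. We therefore estimate an uncertainty of about $30\%$ on the limiting shifts. This estimate does not include violations of the duality assumption (i).

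The bounds apply in particular to the pole parameters of the conventional model. Suppose that the perturbative continuum begins at some $s_0(T)<s_0$. Its lowest order density satisfies
\begin{equation}
\frac{\rho_0(s)}s=\frac{3\Delta^2}{8\pi^2}\Big(1-\frac{\Sigma^2}s\Big)^{3/2}\Big(1-\frac{\Delta^2}s\Big)^{1/2}>0.025\ {\rm GeV}^2
\end{equation}
for $s\ge7$ GeV$^2$, and the $O(\alpha_s)$ correction is positive there. The last sum rule in Eq.~(\ref{sr}) then requires, in GeV units,
\begin{equation}
\frac{0.025}{3}\Big[(s_0-m^2)^3-\big(s_0(T)-m^2\big)^3\Big]\le A_2 .
\end{equation}
This gives $s_0(T)>7.6$ GeV$^2$ at $T=150$ MeV and $s_0(T)>7.5$ GeV$^2$ at $T=155$ MeV. The continuum thus stays above the window, while the scattering term (\ref{kaon}) lies below it. Only the pole is left inside, and Table 2 bounds its mass and decay constant.

The mass drop of $230$--$350$ MeV reported in \cite{vk} at $T=150$ MeV is at least six times the largest drop allowed with the same vacuum decay constant. It is more than twice the largest drop allowed with the lattice value. At the crossover, $T\simeq155$ MeV, the decay constant keeps at least about $96\%$ or $88\%$ of its vacuum value in the two cases. The difference arises because in \cite{vk} the strange condensate and the threshold follow the light quark condensate, a behavior that the lattice input (\ref{inputs}) does not allow. The shift of $-19$ MeV found in the hadronic model \cite{mrtt} lies inside our intervals.

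Our results are intervals rather than central values, and they leave room for thermal broadening of the peak. They can be narrowed without changing the derivation, by inserting direct lattice values of $\delta\langle\bar ss\rangle$ and $\Theta_s$ in Eq.~(\ref{num}) and by subtracting known positive terms such as Eq.~(\ref{kaon}) from the moments.

\begin{thebibliography}{99}
\bibitem{babar} BaBar Collaboration, B. Aubert et al., Phys. Rev. Lett. 90, 242001 (2003).
\bibitem{narison} S. Narison, Phys. Lett. B605, 319 (2005).
\bibitem{bcl} T. Barnes, F. E. Close and H. J. Lipkin, Phys. Rev. D68, 054006 (2003).
\bibitem{svz} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B147, 385 (1979).
\bibitem{bs} A. I. Bochkarev and M. E. Shaposhnikov, Nucl. Phys. B268, 220 (1986).
\bibitem{hkl} T. Hatsuda, Y. Koike and S. H. Lee, Nucl. Phys. B394, 221 (1993).
\bibitem{vk} E. V. Veliev and G. Kaya, arXiv:1001.3979.
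\bibitem{dlr} C. A. Dominguez, M. Loewe and J. C. Rojas, JHEP 08, 040 (2007).
\bibitem{htk} T. Hilger, R. Thomas and B. K\"ampfer, Phys. Rev. C79, 025202 (2009).
\bibitem{zhk} S. Zschocke, T. Hilger and B. K\"ampfer, Eur. Phys. J. A47, 151 (2011), arXiv:1112.2477.
\bibitem{bhkl} T. Buchheim, T. Hilger, B. K\"ampfer and S. Leupold, J. Phys. G45, 085104 (2018), arXiv:1801.01472.
\bibitem{gsl} P. Gubler, T. Song and S. H. Lee, arXiv:2003.09073.
\bibitem{lpm} S. Leupold, W. Peters and U. Mosel, Nucl. Phys. A628, 311 (1998).
\bibitem{mrtt} G. Monta\~na, \`A. Ramos, L. Tol\'os and J. M. Torres-Rincon, Phys. Lett. B806, 135464 (2020), arXiv:2001.11877.
\bibitem{fastsum} G. Aarts et al., arXiv:2209.14681.
\bibitem{review} J. M. Torres-Rincon and G. Monta\~na, arXiv:2604.27993.
\bibitem{weise} F. Klingl and W. Weise, arXiv:nucl-th/9901058; Y. Kwon, M. Procura and W. Weise, arXiv:0803.3262; Y. Kwon, C. Sasaki and W. Weise, arXiv:1004.1059.
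\bibitem{bos} M. Benmerrouche, G. Orlandini and T. G. Steele, Phys. Lett. B356, 573 (1995).
\bibitem{ks} S. Karlin and W. J. Studden, Tchebycheff Systems: With Applications in Analysis and Statistics, Interscience (1966).
\bibitem{dis} T. Gottschalk, Phys. Rev. D23, 56 (1981); S. Kretzer and M. H. Reno, Phys. Rev. D66, 113007 (2002).
\bibitem{broadhurst} D. J. Broadhurst, Phys. Lett. B101, 423 (1981).
\bibitem{jl} M. Jamin and B. O. Lange, Phys. Rev. D65, 056005 (2002).
\bibitem{pdg} Particle Data Group, S. Navas et al., Phys. Rev. D110, 030001 (2024).
\bibitem{bali} G. S. Bali, S. Collins, A. Cox and A. Sch\"afer, Phys. Rev. D96, 074501 (2017), arXiv:1706.01247.
\bibitem{hpqcd} HPQCD Collaboration, B. Chakraborty et al., Phys. Rev. D104, 034505 (2021), arXiv:2104.09883.
\bibitem{hotqcd} HotQCD Collaboration, A. Bazavov et al., Phys. Rev. D90, 094503 (2014), arXiv:1407.6387.
\end{thebibliography}
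\end{document}
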